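\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Self-force and radiation of freely falling charges\\ in curved space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A charge is launched from a given event and then falls. Its earlier
history and the ambient electromagnetic field are arbitrary, but are the
same for all launch velocities. The divergence of the force over the
resulting family of geodesics depends only on the geometry. Where the
trace-free Ricci tensor is non-zero, the charge leaves almost every
geodesic at order $\tau^2$ in proper time. In an Einstein space-time a
suitable ambient field postpones the departure to order $\tau^6$. What
remains is given explicitly by a tensor quadratic in the Weyl curvature.
If this tensor also vanishes in a region, then on a dense open subset the
space-time has constant curvature or is a vacuum plane wave, and the
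force can be removed exactly. The radiation field can be removed only if
the curvature is constant.
\end{abstract}

\section{Introduction}

In this paper I determine the space-times in which a point charge can
fall along geodesics, how fast it must leave them in the others, and when
it can fall without radiating. The charge is a classical test particle in
a smooth four-dimensional space-time, and its self-interaction is treated
at leading order. All results are local. I do not discuss caustics or
fluxes at infinity.

Nikoli\'c \cite{nik} argued from the anisotropy of the metric in Fermi
co-ordinates that a falling charge is pushed off its geodesic by its own
field, and radiates for that reason. The argument shows that a force is
allowed, but does not decide whether it is present. The formula for the
force \cite{db,hobbs,ppv} does not immediately decide this either,
because it involves the whole past of the charge and the incoming
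radiation. My main observation is that these unknowns drop out of a Gauss
law which compares different initial velocities at one event. This leads
to three possibilities. With the best choice of the ambient field, the
departure from a geodesic is of order $\tau^2$, or of order $\tau^6$, or
absent. I find the space-times of each kind and the leading irremovable
force. In vacuum plane waves there is anisotropy and radiation, but no
force, so motion and radiation require separate classifications.

\section{Launched charges and a Gauss law for the self-force}

I use the conventions of \cite{ppv}: the signature is $(-+++)$, $c=1$ and
$\nabla^bF_{ab}=4\pi j_a$. In a small convex neighbourhood, the retarded
Green functions of the scalar operator $\Box$ and of the vector potential
in the Lorenz gauge are
\begin{equation}
G=U\delta_+(\sigma)+V\theta_+(-\sigma)\;,\qquad
G_{ab'}=U_{ab'}\delta_+(\sigma)+V_{ab'}\theta_+(-\sigma)\;,
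\end{equation}
where $\sigma(x,x')$ is the world function. I need the following standard
properties of the tails \cite{ppv,fried,gun}.
\begin{enumerate}
\item $V$ and $V_{ab'}$ are smooth on the closed set where $x$ is in the
causal future of $x'$.
\item They satisfy $\Box V=0$, $\Box V_{ab'}=R_a{}^cV_{cb'}$ and
$\nabla^aV_{ab'}=-\nabla_{b'}V$.
\item Their Taylor series at $x=x'$ are given by the Hadamard series and
are symmetric under exchange of the two points. The coefficients of order
$k$ are universal polynomials in the curvature and its derivatives. They
do not depend on the orientation and have weight $k+2$, where the weight
counts derivatives of the metric.
\end{enumerate}
Put
\begin{equation}\label{WT}
W_{abc'}=\nabla_aV_{bc'}-\nabla_bV_{ac'}\;,\qquad
T_{abc'd'}=\nabla_{c'}W_{abd'}-\nabla_{d'}W_{abc'}\;.
\end{equation}
Property 2 gives
\begin{equation}\label{divW}
\nabla_{[a}W_{bc]d'}=0\;,\qquad \nabla^bW_{abc'}=-\nabla_a\nabla_{c'}V\;,
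\end{equation}
so $T$ satisfies the source-free Maxwell equations at $x$. The self-force
on a charge $e$, at a point near which its world line $z$ is a geodesic,
is \cite{db,hobbs,ppv}
\begin{equation}\label{dbh}
\frac{e^2}{3}\,h_a{}^bS_{bc}u^c
+2e^2u^b\int_{-\infty}^{\tau-0}\nabla_{[a}G_{b]c'}\,dz^{c'}\;,
\end{equation}
where $h_{ab}=g_{ab}+u_au_b$ and $S_{ab}=R_{ab}-\frac14Rg_{ab}$.

Let the charge arrive at an event $p$ along any time-like world line. At
$p$ a non-electromagnetic impulse gives it the four-velocity $u$, and
afterwards it is left alone. I compare the outcomes for different $u$,
with everything else unchanged. This excludes an external field designed
separately for each geodesic.

Choose an earlier point $q$ of the world line, close to $p$. In the
future cone of $p$, the field is the retarded field of the world line
after $q$ plus a remainder $eF^0$, which contains the older history and
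all external fields. I assume that $F^0$ is smooth at $p$ and that there
are no other charges nearby. The retarded potential of the part after $q$
has the divergence $eV(x,q)$, so the Maxwell equations require
$\nabla^bF^0_{ab}=-\nabla_aV(x,q)$. Everything that precedes the launch
is contained in $B_{ab}=F^0_{ab}+\int_q^pW_{abc'}dz^{c'}$. By
(\ref{divW}),
\begin{equation}\label{prep}
\nabla_{[a}B_{bc]}=0\;,\qquad \nabla^bB_{ab}=-\nabla_aV(x,p)\;.
\end{equation}
I call any solution of (\ref{prep}) that is smooth on the closed cone
near $p$ a {\em preparation} at $p$. Adding a source-free field to a
preparation gives another one.

In normal co-ordinates at $p$ the geodesics are $x^a=\tau u^a$. By
(\ref{dbh}), the total electromagnetic force on them is
\begin{equation}\label{force}
f_a=\frac{e^2}{3}\,h_a{}^bS_{bc}u^c+e^2\Phi_{ab}u^b\;,\qquad
\Phi_{ab}(x)=B_{ab}(x)+\int_0^1W_{abc}(x,\lambda x)\,x^c\,d\lambda\;.
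\end{equation}
Thus $u$ and $f$ are vector fields inside the cone. Let $\xi^i$ be the
Fermi co-ordinates of the charge with respect to a neutral particle
launched with it. To first order in the force,
\begin{equation}\label{dev}
\ddot\xi_i+R_{i0j0}\,\xi^j=f_i/m\;,\qquad \xi(0)=\dot\xi(0)=0\;,
\end{equation}
so a force of order $\tau^n$ gives a departure of order $\tau^{n+2}$.

In (\ref{force}), $x$ is both the field point and the end point of the
integration. The derivative with respect to the end point is
\begin{equation}
\frac{\partial}{\partial y^c}\int_0^1W_{abd}(x,\lambda y)\,y^d\,d\lambda
=W_{abc}(x,y)+\int_0^1\lambda\,T_{abcd}(x,\lambda y)\,y^d\,d\lambda\;.
\end{equation}
The derivatives with respect to the field point follow from (\ref{divW})
and (\ref{prep}). Denoting coincidence limits by brackets, one obtains
\begin{align}
\nabla^b\Phi_{ab}&=-[\nabla_aV]+g^{bc}X_{abc}\;,\qquad
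\nabla_{[c}\Phi_{ab]}=X_{[abc]}\;,\label{maxphi}\\
X_{abc}&=[W_{abc'}]+\int_0^1\lambda\,T_{abcd}(x,\lambda x)\,x^d\,d\lambda\;.
\label{X}
\end{align}
Since $u_a=-\nabla_a\tau$, the tensor $\nabla_au_b$ is symmetric.
Therefore
\begin{equation}\label{gauss}
\nabla^af_a=\frac{e^2}{3}\nabla^a\big(h_a{}^bS_{bc}u^c\big)
+e^2u^a\big([\nabla_aV]-g^{bc}X_{abc}\big)\;.
\end{equation}
This equation is exact and does not contain $B$. In other words, {\em the
divergence of the force over the geodesics leaving an event does not
depend on the history of the charge or on the ambient field.}

The Gauss law (\ref{gauss}) gives lower bounds on the force. The Taylor
coefficients of $f$ in $\tau$ are polynomials in the initial velocity. If
$f=O(\tau^{n+1})$ for a set of velocities of positive measure, the
coefficients up to $\tau^n$ therefore vanish for all velocities. A
derivative across the geodesics costs one power of $\tau$, so
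\begin{equation}\label{crit}
f=O(\tau^{n+1})\ \mbox{on a set of positive measure}
\ \Longrightarrow\ \nabla^af_a=O(\tau^n)\ \mbox{for all }u\;.
\end{equation}
Using $\nabla_au_b=h_{ab}/\tau+O(\tau)$ in (\ref{gauss}), one finds
\begin{equation}\label{ricci}
\nabla^af_a=\frac{4e^2}{3\tau}\,S_{ab}(p)\,u^au^b+O(1)\;.
\end{equation}
It follows that {\em if the trace-free Ricci tensor is non-zero at $p$,
then for every preparation and almost every velocity the charge leaves
its geodesic at order $\tau^2$.}

\section{The tail in Einstein space-times}

In this section and the next, $R_{ab}=\Lambda g_{ab}$ near $p$. Let $C$
be the Weyl tensor and ${}^*C$ its dual. Define
\begin{align}
Q_{abcd}&=C_{akbl}\,C_c{}^k{}_d{}^l+{}^*C_{akbl}\,{}^*C_c{}^k{}_d{}^l\;,
\nonumber\\
N_{abcd}&=\nabla^nC_{akbl}\nabla_nC_c{}^k{}_d{}^l
+\nabla^n\,{}^*C_{akbl}\nabla_n{}^*C_c{}^k{}_d{}^l\;,\nonumber\\
I_{abcd}&=5N_{abcd}+12\Lambda Q_{abcd}\;.\label{I}
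\end{align}
Here $Q$ is the Bel--Robinson tensor. In terms of the Weyl spinor $\Psi$,
the tensors $Q$ and $N$ are the same constant multiple of
$\Psi\otimes\bar\Psi$ and $\nabla^n\Psi\otimes\nabla_n\bar\Psi$, so they
are symmetric and trace-free. I shall show that $I$ gives the leading
term of $T$.

The description of the Maxwell tail by symmetric trace-free tensors,
called moments, is due to G\"unther and W\"unsch \cite{gun,gw,wun}. Up to
a factor, $I$ is their fourth moment restricted to Einstein space-times
(compare condition V of \cite{ms}, with $k_1=5$, $k_2=16$). I need the
factor too, so I give a derivation. It starts by listing the possible
curvature terms, as was done for the gravitational self-force in
\cite{afo}.

The tensor $T$ is the tail of the operator $dG\delta$, which assigns to a
two-form $\omega$ the retarded field of the current $\delta\omega$. This
has two consequences. First, $T$ with lower indices is conformally
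invariant. Second, let $\Pi$ project on either eigenspace of the Hodge
star. Then $\Pi d\delta\Pi=\frac12(d\delta+\delta d)\Pi$, and the Green
operator of $d\delta+\delta d$ commutes with $d$ and $\Pi$. Hence
$\Pi\,dG\delta\,\Pi$ is a multiple of $\Pi$ and has no tail. This means
that the left and right duals of $T$ are opposite, ${}^*T=-T^*$.

Suppose that the Taylor coefficients of $T$ of order less than $k$ vanish
at all points near $p$. Let $t_{abcd}(y)$ be the term of degree $k$ in
$y=x-x'$. It satisfies the flat Maxwell equations in $y$, and
$t_{abcd}=(-1)^kt_{cdab}$ by Property 3. Thus $t$ for even $k$, or
${}^*t$ for odd $k$, is symmetric in the two pairs and has opposite left
and right duals. Such a tensor has the form
\begin{equation}\label{P}
g_{ac}P_{bd}-g_{ad}P_{bc}-g_{bc}P_{ad}+g_{bd}P_{ac}\;,
\end{equation}
with $P$ symmetric and trace-free. The divergence of (\ref{P}) on $b$
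vanishes. The trace of this equation gives $\partial^bP_{bd}=0$, and the
rest gives $\partial_cP_{ad}=\partial_dP_{ac}$. Consequently
\begin{equation}\label{J}
P_{ab}=J_{abc_1\ldots c_k}\,y^{c_1}\cdots y^{c_k}\;,
\end{equation}
where $J$ is totally symmetric and trace-free. With $n=k+2$, it has the
spinor valence $(n,n)$ and weight $n+2$.

In an Einstein space-time all derivatives of the curvature are universal
polynomials in $\Lambda$, the symmetrized derivatives $\Psi^{(j)}$ and
their conjugates \cite{pen}. The spinor $\Psi^{(j)}$ has the valence
$(4+j,j)$ and weight $j+2$. At weight 3 there are only the valences
$(5,1)$ and $(1,5)$, which do not occur in tensors of rank 3 or less.
Hence
\begin{equation}\label{coin}
[\nabla_aV]=0\;,\qquad [W_{abc'}]=0\;.
\end{equation}
A monomial with at most one Weyl factor cannot contribute to $J$. Neither
can a product of several unbarred factors, which has at most $n-2$ primed
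indices, nor its conjugate. Among the mixed monomials, $\Psi\bar\Psi$ has
weight 4 but the valence $(4,4)$. The products $\Psi^{(1)}\bar\Psi$ and
$\Psi^{(2)}\bar\Psi$ have the unprimed valences 5 and 6, which excludes
them and their conjugates. So $J=0$ for $k=0$, and then for $k=1$. For
$k=2$ there remain $\Psi^{(1)}\bar\Psi^{(1)}$, $\Lambda\Psi\bar\Psi$,
$\Psi^2\bar\Psi$ and $\Psi\bar\Psi^2$, each of which contains $(4,4)$
once. Since $J$ does not depend on the orientation,
\begin{equation}\label{ansatz}
J=c_1N+c_2\Lambda Q+c_3\,(\Psi^2\otimes\bar\Psi+\Psi\otimes\bar\Psi^2)\;,
\end{equation}
where $\Psi^2=\Psi_{(AB}{}^{EF}\Psi_{CD)EF}$ and the $c_i$ are universal
constants.

I fix the constants on the Schwarzschild--de Sitter metrics. Put
$\chi=1-2M/r-\Lambda r^2/3$. The rescaled metric $\hat g=g/r^2$ is the
product of $g_1=(-\chi dt^2+dr^2/\chi)/r^2$ and the unit sphere $g_2$.
The Gaussian curvature $K$ of $g_1$ satisfies
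\begin{equation}\label{K}
K=\frac{6M}{r}-1\;,\qquad \Box_1K=1-K^2\;,\qquad
(\nabla K)^2=(1+K)^2\chi\;.
\end{equation}
The area form $\epsilon$ of $g_1$ is parallel in the product, so the
Maxwell equations imply
$\hat\Box(\frac12\epsilon^{ab}F_{ab})=-4\pi\epsilon^{ab}\nabla_aj_b$. In
an orthonormal frame of $\hat g$, with $0,1$ tangent to the first factor,
this gives
\begin{equation}\label{T01}
\hat T_{0101}=\Box_1'\hat V=-\Box_2\hat V\;,
\end{equation}
where $\hat V$ is the scalar tail of $\hat g$.

The Hadamard series is
$\hat V=\frac12\sum_n(-\sigma/2)^na_{n+1}/n!$, where the $a_n(x,x')$ are
the heat coefficients. The formal heat kernel of a product factorizes.
Hence, as an identity of Taylor series in the separation,
\begin{equation}
\hat V=\tfrac12\,{\rm Res}_{s=0}\,(k_1k_2)\;,\qquad
k_i=\frac1s\,e^{-\sigma_i/2s}\sum_na_n^{(i)}s^n\;,\qquad
\Box_ik_i=\partial_sk_i\;.
\end{equation}
Applying $\Box_2$ once and twice, one finds
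\begin{equation}\label{res}
[\Box_2\hat V]=\tfrac12\big([a_2^{(2)}]-[a_2^{(1)}]\big)\;,\qquad
[\Box_2^2\hat V]=[a_3^{(1)}]+[a_3^{(2)}]\;.
\end{equation}
In two dimensions the heat coefficients of \cite{gil} reduce to
\begin{equation}
[a_2]=\frac{K^2+\Box K}{15}\;,\qquad
[a_3]=\frac{9\Box^2K+24(\nabla K)^2+42K\Box K+16K^3}{1260}\;.
\end{equation}
By (\ref{K}), both factors have $[a_2]=1/15$, so $[\Box_2\hat V]=0$.
Also $\Box_1^2K=-2K(1-K^2)-2(\nabla K)^2$, so
\begin{equation}
[\Box_2^2\hat V]=\frac{(1+K)^2\,\{6\chi+8(2-K)\}}{1260}
=\frac{2M^2}{35r^2}\,(15\chi+4\Lambda r^2)\;.
\end{equation}

Evaluate the Taylor series for points with the same $t$ and $r$,
separated by the angle $\theta$ in the direction 2. The leading term of
(\ref{T01}) is $-\frac14\theta^2[\Box_2^2\hat V]$. In an orthonormal
frame of $g$ one has $T_{0101}=\hat T_{0101}/r^4$ and $|y|=r\theta$.
Comparison with (\ref{P}) and (\ref{J}) gives
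\begin{equation}\label{left}
J_{0022}-J_{1122}=-\frac{M^2}{70r^8}\,(15\chi+4\Lambda r^2)\;.
\end{equation}
By axial symmetry the left-hand side is $2J(l,n,m,\bar m)$ in a principal
null tetrad. The same component of $Q$ is $8\Psi_2^2=8M^2/r^6$, that of
$N$ is $8(\nabla\Psi_2)^2=72\chi M^2/r^8$, and that of the cubic term is
a non-zero multiple of $M^3/r^9$. The functions $\chi M^2/r^8$,
$\Lambda M^2/r^6$ and $M^3/r^9$ are linearly independent. Therefore
$c_1=-1/336$, $c_2=-1/140$ and $c_3=0$. In every Einstein space-time, $T$
is thus equal to (\ref{P}) up to $O(|y|^3)$, with
\begin{equation}\label{JI}
P_{ab}=J_{abcd}\,y^cy^d\;,\qquad J_{abcd}=-\frac{1}{1680}\,I_{abcd}\;.
\end{equation}

\section{The irremovable part of the force}

Write $J_a=J_{abcd}(p)\,x^bx^cx^d$. The contraction of (\ref{P}) with
$g^{bc}$ is $-2P_{ad}$, and its antisymmetrization over $abc$ is zero. In
(\ref{X}) the separation is $y=(1-\lambda)x$, and
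$\int_0^1\lambda(1-\lambda)^2d\lambda=1/12$. With (\ref{coin}),
Eqs.~(\ref{maxphi}) become
\begin{equation}\label{src}
\nabla^b\Phi_{ab}=-\tfrac16J_a+O(|x|^4)\;,\qquad
\nabla_{[c}\Phi_{ab]}=O(|x|^4)\;.
\end{equation}
For every preparation, the Gauss law therefore reads
\begin{equation}\label{main}
\nabla^af_a=-\frac{e^2\tau^3}{10080}\,I_{abcd}(p)\,u^au^bu^cu^d
+O(\tau^4)\;.
\end{equation}
For example, on a static four-velocity in the Schwarzschild space-time
one has $N_{0000}=90\chi M^2/r^8$, and the leading term of (\ref{main})
is $-5e^2\tau^3\chi M^2/(112\,r^8)$.

Let us show that (\ref{main}) is the only obstruction up to this order.
The two-form
\begin{equation}
\Phi^{(4)}_{ab}=\tfrac1{36}(x_aJ_b-x_bJ_a)\;,\qquad x_a=\eta_{ab}x^b\;,
\end{equation}
is closed, because $x_a$ and $J_a$ are gradients. Since
$\partial^aJ_a=0$, it has $\partial^b\Phi^{(4)}_{ab}=-J_a/6$. Take any
preparation, extend $\Phi$ smoothly to a neighbourhood of $p$, and put
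$\Theta=\Phi-\Phi^{(4)}$. Taylor series at $p$ are fixed by the values in
the cone, so $d\Theta$ and $d\,{}^*\Theta$ are $O(|x|^4)$ by (\ref{src}).

Now solve the Maxwell equations $d\Theta'=d\Theta$,
$d\,{}^*\Theta'=d\,{}^*\Theta$ with data on $x^0=0$. As the pull-backs of
$\Theta'$ and ${}^*\Theta'$ to this slice, take the radial primitives of
the pull-backs of $d\Theta$ and $d\,{}^*\Theta$ given by the Poincar\'e
lemma. These data satisfy the constraints and are $O(|x|^5)$. The
evolution equations give $\Theta'=O(|x|^5)$, by induction on the number
of time derivatives. The field $\Theta-\Theta'$ is source-free, so
$B-(\Theta-\Theta')$ is a preparation. For it $\Phi$ is replaced by
$\Phi^{(4)}+\Theta'$, and
\begin{equation}\label{best}
f_a=-\frac{e^2\tau^4}{60480}\,h_a{}^bI_{bcdk}(p)\,u^cu^du^k+O(\tau^5)\;.
\end{equation}

Together with (\ref{dev}), (\ref{crit}) and (\ref{main}), this proves
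that {\em in an Einstein space-time there is a preparation for which the
departure from the geodesic is $O(\tau^6)$ for all velocities. If
$I(p)\neq0$, no preparation makes it $o(\tau^6)$ for a set of velocities
of positive measure.} In particular, the history-dependent force through
order $\tau^3$ cannot be distinguished, in these experiments, from the
Lorentz force of an ordinary source-free field.

\section{Space-times without a self-force}

It remains to study Einstein regions in which $I=0$, that is,
\begin{equation}\label{cond}
\nabla^a\Psi\otimes\nabla_a\bar\Psi=k\,\Psi\otimes\bar\Psi\;,\qquad
k=-\tfrac{12}{5}\Lambda\;.
\end{equation}
For $\Lambda=0$, McLenaghan \cite{mcl} showed that this equation leads to
plane waves. Huygens' principle in Einstein space-times with
$\Lambda\neq0$ was treated by W\"unsch (see \cite{gun,wun}). Here only
the single equation (\ref{cond}) is available, rather than Huygens'
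principle, so I give a proof for all $\Lambda$.

Let (\ref{cond}) hold on an open set where $\Psi\neq0$. I shall show that
some open subset is a vacuum plane wave. The set may be shrunk freely, so
that the Petrov type and all ranks below are constant. In the following
argument Greek letters have their Newman--Penrose (NP) meaning
\cite{exact}, the operators $D,\Delta,\delta,\bar\delta$ act covariantly
on $\Psi$, and $L=\Lambda/6$.

The first step is to prove that $\Psi$ is of type N. Assume that it is
not, and regard symmetric spinors as binary forms. The Hermitian form
$g(v,\bar v)$ on complex vectors has the signature $(3,1)$, so its null
subspaces have dimension at most one. Let $\cal S$ be the span of the
four quartics $\nabla_a\Psi$. Applying to (\ref{cond}) the linear
functionals that annihilate $\Psi$, one sees that $\cal S$ and $\Psi$
together span at most two dimensions. If $k=0$, all functionals may be
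used and $\dim{\cal S}\le1$. By the Bianchi identity
$\nabla_{EE'}\Psi_{ABCD}$ is symmetric in its unprimed indices. Thus
$\cal S$ is spanned by the partial derivatives of two quintics $p_0$ and
$p_1$, one for each value of $E'$.

Suppose that the quintics are independent. Then $\dim{\cal S}=2$, so
$\Lambda\neq0$ and $\Psi\in{\cal S}$. By taking linear combinations,
choose $p_0$ not to be a fifth power. Its partial derivatives are a basis
of $\cal S$, so ${\rm grad}\,p_1$ is a constant matrix times
${\rm grad}\,p_0$. Subtracting a multiple of $p_0$ from $p_1$ makes the
matrix singular, and then $p_1=o^5$ for some spinor $o$. Hence $o^4$ is a
directional derivative of $p_0$. It follows that $\cal S$ is spanned
either by $o^4,\iota^4$ or by $o^4,o^3\iota$, for an independent spinor
$\iota$. After a redefinition, $\Psi=o^4+\iota^4$ or $\Psi=o^3\iota$. The
spinor $o$ is smooth, being a root of constant multiplicity of the
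Hessian $\Psi^2$. In both cases $\nabla_a\Psi\in{\cal S}$ forces
$\nabla_ao\propto o$, so $\kappa=\sigma=\rho=\tau=0$. The NP equations
then give $\Psi_0=0$ and $\Psi_2+2L=0$. The first equation excludes the
first case, and the second excludes the other.

So the quintics are dependent. They are not both zero, since then $k=0$
and the vacuum equation $\Box\Psi=\pm6\Psi^2$ would give $\Psi^2=0$,
which characterizes type N. There is therefore a smooth dyad with
$D\Psi=\bar\delta\Psi=0$, and (\ref{cond}) reduces to
\begin{equation}\label{w}
\delta\Psi=w\Psi\;,\qquad |w|^2=k\;.
\end{equation}
The quartic $\Delta\Psi$ is independent of $\Psi$. Otherwise the non-zero
quintic would have both derivatives proportional to $\Psi$, and $\Psi$
would be a fourth power. In an Einstein space-time the curvature in the
plane of $l$ and $\bar m$ acts trivially on unprimed spinors. The
commutator of $D$ and $\bar\delta$ on $\Psi$ thus gives
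$\bar\kappa\Delta\Psi=\bar\sigma w\Psi$, whence $\kappa=0$ and
$\sigma w=0$.

If $w\neq0$, the Goldberg--Sachs theorem makes $o$ a repeated principal
spinor. If $w=0$, then $\Lambda=0$ and the Bianchi identity gives
$\nabla_a\Psi\propto l_ao^4$. With $\kappa=0$ this yields
$\Psi^2\propto\Box\Psi\propto o^4$, so $\Psi$ is of type III and $o$ is
again repeated. Take $\iota$ along another principal spinor, which does
not affect (\ref{w}). The derivatives of $\Psi$ along $l,m,\bar m$ are
proportional to $\Psi$, so both principal directions are parallel along
these vectors. Thus $\rho=\pi=\lambda=\mu=0$, and the NP equations for
$D\mu-\delta\pi$ and $\delta\lambda-\bar\delta\mu$ give $\Psi_2=-2L$ and
$\Psi_3=0$. The only component of $\Psi$ is then the constant $-2L$.
Equation (\ref{w}) gives $w=0$, so $L=0$ and $\Psi=0$. This contradiction
completes the first step.

Now choose the dyad so that $\Psi=o^4$. The Bianchi identities are
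$\kappa=\sigma=0$, $\rho=4\epsilon$ and $\tau=4\beta$, and
\begin{equation}
D\Psi=4\epsilon o^4,\quad \delta\Psi=4\beta o^4,\quad
\bar\delta\Psi=4\alpha o^4-4\rho o^3\iota,\quad
\Delta\Psi=4\gamma o^4-4\tau o^3\iota\;.
\end{equation}
Equation (\ref{cond}) gives $\rho=\epsilon=0$ and
\begin{equation}\label{ab}
a+b=-\tfrac{9}{10}L\;,\qquad a=|\alpha|^2\;,\quad b=|\beta|^2\;.
\end{equation}
This excludes $\Lambda>0$. If $\Lambda=0$, then $\alpha=\beta=\tau=0$.
The vector $l$ is recurrent and is annihilated by the curvature, so a
multiple of it is parallel and the metric is a pp-wave. Its curvature is
parallel along the wave fronts, so it is a plane wave
\cite[Sec.~24.5]{exact}.

Finally, let $\Lambda<0$. Put $\omega=\alpha-\bar\beta$,
$A=4b+\frac32L$, $E=8b+\frac12L$ and $z=\alpha\beta$. The NP equations
give $D\alpha=D\beta=0$. Those for $\delta\tau$, $\bar\delta\tau$ and
$\delta\alpha-\bar\delta\beta$ become
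\begin{equation}\label{np}
\delta\beta=4\beta^2-\bar\omega\beta\;,\qquad
\bar\delta\beta=\omega\beta+4b+\tfrac12L\;,\qquad
\delta\alpha=\bar\omega\alpha+A\;.
\end{equation}
In particular $\delta b=\beta E$, and $\beta$ cannot vanish on an open
set. Define $q=\bar\delta\alpha+\omega\alpha$. On $\alpha$ one has
$\bar\delta\delta-\delta\bar\delta=\omega\delta-\bar\omega\bar\delta$,
while (\ref{np}) gives
$\delta\omega+\bar\delta\bar\omega=2|\omega|^2+2L$. It follows that
\begin{equation}\label{dq}
\delta q=2\bar\omega q+4\bar\beta E+2L\alpha\;.
\end{equation}
Applying $\bar\delta$ to (\ref{ab}), and then $\delta$ to the result, one
obtains
\begin{gather}
\bar\alpha q+\alpha A+\bar\beta E=0\;,\label{c1}\\
|q|^2+A^2+8E\,{\rm Re}\,z+2La+E\,(12b+\tfrac12L)=0\;.\label{c2}
\end{gather}
Multiply (\ref{c2}) by $a$ and eliminate $q$ by (\ref{c1}). Since
$A+4a=-\frac{21}{10}L$, the result is
\begin{equation}\label{rez}
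\tfrac{21}{5}LE\,{\rm Re}\,z=2aA^2+bE^2+2La^2+aE\,(12b+\tfrac12L)\;.
\end{equation}
If $E=0$ on an open set, then $b=-L/16$, $a=-67L/80$ and $A=5L/4$. These
values violate (\ref{rez}), which requires $A^2+La=0$.

So one may assume $\beta E\neq0$, and then $b$ is not constant. By
(\ref{rez}), ${\rm Re}\,z$ is a polynomial in $b$ divided by $E$. Since
$|z|^2=ab$, the whole of $z$ is a smooth function of $b$ on a smaller
open set. From (\ref{np}),
\begin{equation}
\delta z=\beta(A+4z)\;,\qquad
\bar\delta z=\beta q+\alpha\,(4b+\tfrac12L)\;.
\end{equation}
For a function of $b$, the first equation implies
$\bar\delta z=\bar\beta(A+4z)$. Hence
$\beta q=\bar\beta A-\frac12L\alpha$, and (\ref{c1}) multiplied by
$\beta$ becomes
\begin{equation}
2A\,{\rm Re}\,z=\tfrac12La-bE\;.
\end{equation}
This holds on an interval of $b$, so it is an identity between rational
functions. At $b=-3L/8$ one has $A=0$ and $E\neq0$, so the left-hand side
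vanishes, whereas the right-hand side is $-6L^2/5$. Thus $\Lambda<0$ is
also impossible.

In the space-times that survive, the force can be removed exactly. In a
vacuum plane wave $V=0$ and $W_{abc'}=0$ \cite{kun,harte}. Hence $B=0$ is
a preparation and (\ref{force}) vanishes. If the curvature is constant,
$V$ is a regular solution of $\Box V=0$ that depends only on the geodesic
distance, and is therefore constant. Again $B=0$ is a preparation. The
force is then invariant under rotations about the geodesic, so it
vanishes.

Combining this with (\ref{crit}), (\ref{ricci}) and (\ref{main}), I
arrive at the following result. {\em Suppose that at every event of an
open region some preparation gives $f=O(\tau^5)$ for a set of velocities
of positive measure. Then, on a dense open subset of the region, the
space-time locally has constant curvature or is a vacuum plane wave.
Conversely, in these space-times every event has a preparation for which
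$f=0$ near the event, for all velocities.}

Every space-time therefore has a dense open subset made of three parts,
on which the smallest possible departure from almost all geodesics is of
order $\tau^2$, of order $\tau^6$, and zero. For instance, the second
part is dense in every Einstein region whose Weyl tensor is non-zero and
not of type N. This includes the Kerr space-times with non-zero mass and
any cosmological constant.

\section{Space-times without radiation}

The local, observer-independent generalization of Dirac's radiation field
is the regular field $F^R$ of Detweiler and Whiting \cite{dw,ppv}. It is
the total field minus the bound field of the charge. It is source-free
and gives the force through $f_a=eF^R_{ab}u^b$. In a smooth space-time
its Taylor series along the world line is defined by the Hadamard series.
I say that the charge does not radiate if this series vanishes on the
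geodesic for small $\tau>0$.

If the curvature is constant and $B=0$, then $F^R$ is spherically
symmetric about the geodesic. It has only radial electric and magnetic
components, and these vanish because it has no sources. So there is no
radiation for any velocity.

Conversely, suppose that at every event of a region some preparation
removes the radiation for all velocities. Then $f=0$, so by the preceding
section it suffices to examine the plane waves
\begin{equation}
ds^2=-2\,dw\,dv+H_{ij}(w)\,x^ix^jdw^2+dx^idx^i\;,\qquad {\rm tr}\,H=0\;,
\end{equation}
where $i,j=1,2$. The conversion of a gravitational wave into
electromagnetic radiation by a charge is a familiar effect. What must be
shown is that no single ambient field cancels it for all velocities.

Any event can be placed at the origin. Consider the time-like geodesics
$x^i=0$, $v=\mu w$, with $\mu>0$, extended through the origin. Since
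$W_{abc'}=0$,
\begin{equation}
F^R=eB+\tfrac12{\cal F}\;,\qquad {\cal F}=F^{\rm ret}-F^{\rm adv}\;.
\end{equation}
Letting $\tau\to0$, one sees that the Taylor series of $\cal F$ at the
origin must be independent of $\mu$.

Let the matrix $Z(w,w')$ solve $\partial_w^2Z=HZ$, with $Z=0$ and
$\partial_wZ=1$ at $w=w'$, and put $s=w-w'$. The retarded minus the
advanced scalar Green function is $U\delta(\Sigma)/s$, where \cite{harte}
\begin{equation}
U^2=\frac{s^2}{\det Z}\;,\qquad
\Sigma=v'-v+\tfrac12\,x\cdot(\partial_wZ)Z^{-1}x-x'\cdot Z^{-1}x
+O(|x'|^2)\;,
\end{equation}
and $x,x'$ now denote the transverse co-ordinates. The forms
$dw\wedge dx^i$ are parallel, so
$\Box F_{vi}=-4\pi(\partial_vj_i-\partial_ij_v)$. Here $j_i=0$ and
$j_v=-e\,\delta^2(x)\,\delta(v-\mu w)$. At $w=0$ it follows that
\begin{equation}\label{rad}
{\cal F}_{vi}=-e\,\partial_v\int\frac{(Y(s)x)_i}{s^2}\,\delta(\Sigma)\,ds\;,
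\qquad Y(s)=sUZ^{-1}\;,
\end{equation}
with $\Sigma=-v-\mu s+|x|^2(1+O(s^2))/(2s)$ and
$Y=1+Y_2s^2+Y_3s^3+Y_4s^4+O(s^5)$.

Fix a small $v\neq0$ and let $x\to0$. The zeros of $\Sigma$ are
$s=-v/\mu+O(|x|^2)$ and $s=|x|^2/(2v)+O(|x|^4)$. Up to $O(|x|^3)$, their
contributions to the integral are $\mu Y(-v/\mu)x/v^2$ and
$2x/|x|^2-\mu x/v^2$, respectively. The singular term does not depend on
$v$. Thus, at $w=0$ and $x=0$,
\begin{equation}
\partial_j{\cal F}_{vi}
=e\left(\frac{Y_3}{\mu^2}-\frac{2vY_4}{\mu^3}\right)_{ij}+O(v^2)\;.
\end{equation}
Independence of $\mu$ requires $Y_3=Y_4=0$.

From $Z=s+\frac16s^3H(w-s/2)+O(s^5)$ and ${\rm tr}\,H=0$ one finds
$Y_3=H'/12$. This vanishes at every event, so $H$ is constant. Then $H^2$
is a multiple of the unit matrix, and
\begin{equation}
sZ^{-1}=1-\frac{s^2H}{6}+\frac{7s^4H^2}{360}+O(s^6)\;,\qquad
U=1+\frac{s^4\,{\rm tr}\,H^2}{360}+O(s^6)\;.
\end{equation}
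Hence $Y_4=H^2/40$, which forces $H=0$. The Weyl tensor vanishes on a
dense subset of the region, and so everywhere in it. Therefore {\em
falling charges can be prepared at every event so that they radiate for
no launch velocity if and only if the space-time locally has constant
curvature. In a non-flat vacuum plane wave they can all follow geodesics,
but they cannot all be free of radiation.}

\end{document}
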